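\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\zbar}{\overline z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\nn}[1]{\|#1\|_{\rm abs}}

\begin{document}

\title{Sup-norm estimates for $\dbar$ on products of\\ arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper removes all boundary regularity from Kerzman's problem. On a product of arbitrary open subsets of $\CC$, for every $1\le p\le\infty$, the best constant in the $L^p$ estimate for $\dbar$ on $(0,q)$-forms is comparable to the $q$-th largest of the constants of the factors. In particular, the sup-norm estimate holds on every product of bounded open sets. The products of bounded domains on which the canonical solution satisfies the sup-norm estimate are characterized by an inequality for harmonic measure. On these products the canonical solution satisfies $L^p$ estimates for all $p$ and in all degrees.
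\end{abstract}

\section{Introduction}

On a bounded pseudoconvex domain $\Omega\subset\CC^n$, every $\dbar$-closed form $f\in L^2_{(0,q)}(\Omega)$, $q\ge1$, equals $\dbar u$ for exactly one $L^2$ form $u\perp\ker\dbar$, the \emph{canonical solution} \cite{Ho}. Bounded solutions for bounded data were found on strictly pseudoconvex domains by Henkin \cite{He1} and by Grauert and Lieb \cite{GL}. In 1971, Kerzman \cite{Ke} asked whether they exist on the polydisc. For data with additional regularity, this was studied by Henkin \cite{He2}, Landucci \cite{La}, Chen and McNeal \cite{CM}, Fassina and Pan \cite{FP}, and Dong, Pan and Zhang \cite{DPZ}; see also \cite{SH} for polyhedra.

Yuan \cite{Yu} and Li \cite{Li1} answered the question by proving the sup-norm estimate for the canonical solution for $(0,1)$-forms. Yuan's factors have $C^2$ boundary, and he treats $1\le p\le\infty$. Li's factors are simply connected and $C^{1,\alpha}$, or piecewise $C^1$ with a uniform exterior ball condition. The revision \cite{Li2} covers all $C^{1,\alpha}$ domains. For Lipschitz factors, Li, Long and Luo \cite{LLL} constructed another solution when $q=1$ and $1<p\le\infty$, and Yao and Zhang \cite{YZ} obtained homotopy formulas for all $q$ when $1<p<\infty$. Yao and Zhang also point out that $L^p$ bounds, $p\ne2$, for the canonical solution in higher degrees are open even on the polydisc.

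Two questions remain. On which products can $\dbar$ be solved with an $L^p$ estimate? On which products does the canonical solution satisfy the sup-norm estimate? We answer both.

Write $f=\sum_Jf_J\,d\zbar_J$ and $\|f\|_p=\sum_J\|f_J\|_{L^p}$. Derivatives are taken in the sense of distributions. Let $\kappa_{p,q}(\Omega)\in[0,\infty]$ be the infimum of the $K$ such that each $\dbar$-closed $f\in L^p_{(0,q)}(\Omega)$ equals $\dbar u$ with $\|u\|_p\le K\|f\|_p$. For $G\subset\CC$ put $\kappa_p(G)=\kappa_{p,1}(G)$.

\begin{theorem}\label{A}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$, where the $\Omega_j$ are arbitrary nonempty open subsets of $\CC$. Let $1\le p\le\infty$ and $1\le q\le n$, and let $\kappa$ be the $q$-th largest of $\kappa_p(\Omega_1),\dots,\kappa_p(\Omega_n)$. Then
\begin{equation}\label{sharp}
C_n^{-1}\kappa\le\kappa_{p,q}(\Omega)\le C_n\kappa,
\end{equation}
where $C_n$ depends only on $n$. If $\kappa<\infty$, there is a linear operator $H$, lowering degrees by one, such that $\|Hf\|_p\le C_n\kappa\|f\|_p$ and
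\begin{equation}\label{hom}
f=\dbar Hf+H\dbar f
\end{equation}
for every $(0,q')$-form $f$ with $q'\ge q$ and $f,\dbar f\in L^p$.
\end{theorem}

The Cauchy transform and Schur's test give $\kappa_p(G)\le2(|G|/\pi)^{1/2}$, where $|G|$ is the area. So on any product of open sets of finite area, for all $p$ and $q$, a closed form $f$ has a solution with
\[
\|u\|_p\le C_n\max_j|\Omega_j|^{1/2}\,\|f\|_p .
\]
The operator $H$ may depend on $p$; see Section 6.3.

For the canonical solution we take the $\Omega_j$ to be bounded domains. We assume that $\CC\setminus\Omega_j$ is non-polar in every neighbourhood of every point of $\partial\Omega_j$. This is only a normalization. The exceptional points form a polar set, and adjoining them to $\Omega_j$ changes neither $H^1_0(\Omega_j)$ nor the canonical solution. Let $d_j(z)=\operatorname{dist}(z,\partial\Omega_j)$, and let $\omega_j^z$ be the harmonic measure of $\Omega_j$ at $z$.

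\begin{theorem}\label{B}
For such a product $\Omega$, the following are equivalent.

{\rm(a)} There is $C$ such that the canonical solution satisfies $\|u\|_\infty\le C\|f\|_\infty$ for every $\dbar$-closed $f\in L^\infty_{(0,1)}(\Omega)$.

{\rm(b)} There is $C$ such that, for all $z\in\Omega$,
\begin{equation}\label{cond}
\int_{\partial\Omega_1\times\dots\times\partial\Omega_n}\min_j|\zeta_j-z_j|\prod_{j=1}^n|\zeta_j-z_j|\;d\omega_1^{z_1}(\zeta_1)\cdots d\omega_n^{z_n}(\zeta_n)\le C\prod_{j=1}^nd_j(z_j).
\end{equation}

{\rm(c)} There is $C$ such that the canonical solution satisfies $\|u\|_p\le C\|f\|_p$ for all $1\le p\le\infty$, all $1\le q\le n$ and every $\dbar$-closed $(0,q)$-form $f\in L^2\cap L^p$.
\end{theorem}

Condition (b) holds if each factor has $C^{1,\alpha}$ boundary or satisfies a uniform exterior disc condition. Thus Theorem \ref{B} contains the sup-norm estimates of \cite{Yu,Li1,Li2}, and it settles the question from \cite{YZ} on the polydisc. The condition cannot be checked one factor at a time: for each $n$ there is a Lipschitz domain $G$ such that it holds on $G^n$ and fails on $G^{n+1}$.

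Several ideas are borrowed. Using $\dbar f=0$ to move derivatives to the variables in which the kernel is least singular is the mechanism of \cite{He2,FP,DPZ,Li1}. Products of one-variable homotopies appear in \cite{NW,YZ}, and the $L^2$ theory of products is in \cite{CS,Ch}. Section 2 uses Vitushkin's localization and matching of coefficients \cite{Vi}, with a duality argument in the spirit of Havin \cite{Ha}.

In Section 2 we split a solution operator on an arbitrary planar open set into dyadic scales. Theorem \ref{A} is deduced in Section 3. Section 4 estimates the heat kernel by harmonic measure, and Theorem \ref{B} is proved in Section 5. Section 6 gives examples.

\section{Solution operators in one variable}

In this section $G\subset\CC$ is open and nonempty, $1\le p\le\infty$, and $p'$ is the conjugate exponent. The letter $C$ denotes absolute constants. Integrals are with respect to area unless stated otherwise, and $D(x,r)$ is an open disc. Put
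\[
\cD(G)=\{u\in L^p(G):\dbar u\in L^p(G)\},\qquad \cC F(z)=\frac1\pi\int_\CC\frac{F(w)}{z-w}\,dA(w),
\]
so that $\dbar\cC F=F$.

\subsection{The constant $\kappa_p(G)$}

\begin{lemma}\label{dual}
$\kappa_p(G)=\sup\{\|\psi\|_{p'}/\|\dbar\psi\|_{p'}:0\ne\psi\in C_c^\infty(G)\}$. In particular, $\kappa_p(G)>0$.
\end{lemma}

\begin{proof}
Call the supremum $K$. The identity $\int\psi\,\dbar u=-\int u\,\dbar\psi$ gives $K\le\kappa_p(G)$. Conversely, for $f\in L^p(G)$ the functional $\dbar\psi\mapsto-\int f\psi$ has norm at most $K\|f\|_p$. By the Hahn--Banach theorem it is represented by some $u$ of no larger norm, and $\dbar u=f$. Here $u\in L^p$ if $p>1$, and $u$ is a measure on $G$ if $p=1$. In the latter case $u$ is locally a holomorphic function plus the Cauchy transform of an integrable function, so $u\in L^1$.
\end{proof}

\begin{lemma}\label{decay}
Let $\kappa_p(G)<1$, and let $F\in L^p(G)$ vanish outside $D(x,3)$. Then there is $v$ with $\dbar v=F$ in $G$ and
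\[
\|v\|_{L^p(G\cap D(y,1))}\le C2^{-|x-y|}\|F\|_p,\qquad y\in\CC .
\]
\end{lemma}

\begin{proof}
Let $\chi_m$ equal $1$ on $D(x,m+3)$, vanish outside $D(x,m+4)$, and be linear in $|z-x|$ in between. Then $|\dbar\chi_m|\le1/2$. Starting from $F_0=F$, solve $\dbar u_m=F_m$ with $\|u_m\|_p\le\|F_m\|_p$ and put $F_{m+1}=-u_m\dbar\chi_m$. Then $F_m$ vanishes outside $D(x,m+3)$, $\|F_m\|_p\le2^{-m}\|F\|_p$, and $\dbar(\chi_mu_m)=F_m-F_{m+1}$. Take $v=\sum_m\chi_mu_m$.
\end{proof}

\subsection{A local duality}

For a disc $D$ of radius $r$ write $\av fD=r^{-2/p}\|f\|_{L^p(G\cap D)}$. A function $g$ on $G$ is a \emph{molecule at $(x,\ell)$} if
\begin{equation}\label{mol}
\av g{D(y,\ell)}\le C(1+|y-x|/\ell)^{-2},\qquad y\in\CC .
\end{equation}
We shall use the following fact.
\begin{equation}\label{M}
\begin{gathered}
\text{If $\operatorname{supp}F\subset D(x,4\ell)$, $\textstyle\int_\CC F=0$ and $\|F\|_{L^p(\CC)}\le C\ell^{2/p-1}$,}\\
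\text{then $\cC F$ is a molecule at $(x,\ell)$.}
\end{gathered}
\end{equation}
On $D(x,10\ell)$ this is Young's inequality. For $|z-x|\ge8\ell$, the vanishing of the integral gives $|\cC F(z)|\le C\ell\|F\|_1|z-x|^{-2}\le C\ell^2|z-x|^{-2}$.

A \emph{node of level} $k\ge0$ is a pair $Q=(k,x)$ with $x\in\ell(\mathbb Z+i\mathbb Z)$, where $\ell=2^{-k}$. With $\varphi(s+it)=(1-|s|)_+(1-|t|)_+$, put
\[
\varphi_Q(z)=\varphi\big((z-x)/\ell\big),\qquad\theta_Q=\ell^{-2}\varphi_Q,\qquad D_Q=D(x,2\ell).
\]
The $\varphi_Q$ of a given level sum to $1$, and $\int_\CC\theta_Q=1$.

In the next lemma one number $\varepsilon_Q$ plays two roles. It bounds the correction to $\varphi_Q$ that permits integration by parts. It also measures how much of the source $\theta_Q$ a molecule can absorb.

\begin{lemma}\label{local}
For every node $Q=(k,x)$ there are a number $0\le\varepsilon_Q\le C$, functions $\alpha_Q,\beta_Q\in L^{p'}(G)$ vanishing outside $D_Q$, and a molecule $g_Q$ at $(x,\ell)$ such that:

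{\rm(i)} $\int_G(\varphi_Q-\beta_Q)\,\dbar u=\int_G(\alpha_Q-\dbar\varphi_Q)\,u$ for all $u\in\cD(G)$;

{\rm(ii)} $\int_G|\alpha_Qf|\le C\varepsilon_Q\ell\av f{D_Q}$ and $\int_G|\beta_Qf|\le C\varepsilon_Q\ell^2\av f{D_Q}$ for all $f\in L^p(G)$;

{\rm(iii)} $\dbar g_Q=\varepsilon_Q\ell\,\theta_Q$ in $G$;

{\rm(iv)} $\varepsilon_Q=0$ if $D_Q\subset G$.
\end{lemma}

\begin{proof}
Let $U=G\cap D_Q$. Give $\cD(U)$ the norm $\av u{D_Q}+\ell\av{\dbar u}{D_Q}$, and let $\varepsilon_Q\ell$ be the norm of the functional
\[
\Lambda(u)=\int_U(u\,\dbar\varphi_Q+\varphi_Q\,\dbar u).
\]
H\"older's inequality gives $\varepsilon_Q\le C$. Since $\varphi_Q$ is Lipschitz with compact support in $D_Q$, (iv) holds. If $\varepsilon_Q=0$, take $\alpha_Q=\beta_Q=g_Q=0$. Now assume $\varepsilon_Q>0$.

Embed $\cD(U)$ in $L^p(U)\oplus L^p(U)$ by $u\mapsto(u,\dbar u)$. For $p<\infty$, the Hahn--Banach theorem gives $\Lambda(u)=\int_U(\alpha_Qu+\beta_Q\dbar u)$ with the bounds (ii), and (i) follows. For $p=\infty$ the image is weak$^*$ closed. Hence $\|\Lambda\|$ is the distance in the predual from $(\dbar\varphi_Q,\varphi_Q)$ to the preannihilator of the image. This gives the same representation with $\alpha_Q,\beta_Q\in L^1(U)$.

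Choose $u\in\cD(U)$ of norm at most $2$ with $\Lambda(u)=\varepsilon_Q\ell$. Let $F=u\,\dbar\varphi_Q+\varphi_Q\dbar u$ on $U$ and $F=0$ elsewhere. Then $\int_\CC F=\varepsilon_Q\ell$, and $\dbar(\varphi_Qu)=F$ in $G$. By \eqref{M},
\[
g_Q=\varphi_Qu+\cC(\varepsilon_Q\ell\,\theta_Q-F)
\]
is a molecule, and it satisfies (iii).
\end{proof}

\subsection{Decomposition into scales}

For an integral operator $T$ on $G$, let $\nn T$ be the $L^p(G)$ operator norm of the kernel $|T(z,w)|$, and let $T^t$ be the transpose.

\begin{proposition}\label{scales}
Let $\kappa_p(G)<1$. There are integral operators $T_k,B_k,E_k$, $k\ge0$, such that, with $E_{-1}=0$,
\begin{gather}
\dbar T_kf=(E_k-E_{k-1})f\quad(f\in L^p(G)),\qquad T_k\dbar u=B_ku\quad(u\in\cD(G)),\label{ids}\\
\nn{T_k}\le C(k+1)2^{-k},\qquad\nn{B_k}\le C(k+1),\qquad\nn{E_k}\le C,\label{bds}\\
\|\eta-E_k^t\eta\|_{p'}=O(2^{-k})\quad\text{for each }\eta\in C_c^\infty(G).\label{conv}
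\end{gather}
\end{proposition}

\begin{proof}
Put $\psi_Q=\varphi_Q-\beta_Q$ and $\psi'_Q=\alpha_Q-\dbar\varphi_Q$. By Lemma \ref{local},
\begin{equation}\label{psi}
\int_G\psi_Q\dbar u=\int_G\psi_Q'u,\qquad\int_G|\psi_Qf|+\ell\int_G|\psi'_Qf|\le C\ell^2\av f{D_Q}.
\end{equation}
Define $E_kf=\sum_Q\theta_Q\int_G\psi_Qf$, summed over the nodes of level $k$. The discs $D_Q$ have bounded overlap, so $\nn{E_k}\le C$. Given $\eta$, Lemma \ref{local}(iv) shows that $E_k^t\eta=\sum_Q\varphi_Q\int\theta_Q\eta$ for large $k$. This proves \eqref{conv}.

\emph{Step 1.} Fix $k\ge1$ and $\ell=2^{-k}$. We claim that
\begin{equation}\label{dec}
(E_k-E_{k-1})f=\sum_\nu(\dbar g_\nu)\int_G\sigma_\nu f
\end{equation}
with the following properties. Each $g_\nu$ is a molecule at $(x_\nu,\ell)$, and $\dbar g_\nu$ vanishes outside $D_\nu=D(x_\nu,4\ell)$. The $x_\nu$ lie in $\ell(\mathbb Z+i\mathbb Z)$, and each point occurs at most ten times. There are functions $\sigma'_\nu$ with
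\begin{equation}\label{sig}
\int_G\sigma_\nu\dbar u=\int_G\sigma'_\nu u\quad(u\in\cD(G)),\qquad
\ell^{-1}\int_G|\sigma_\nu f|+\int_G|\sigma'_\nu f|\le C\av f{D_\nu}.
\end{equation}

Let $P$ run over the nodes of level $k-1$ and $Q$ over those of level $k$. Let $a_{PQ}$ be the value of $\varphi_P$ at the centre of $Q$. Then $\varphi_P=\sum_Qa_{PQ}\varphi_Q$ and $\sum_Pa_{PQ}=1$. Each $P$ has nine \emph{children} $Q$ with $a_{PQ}\ne0$, and these satisfy $D_Q\subset D_P$. We have
\begin{equation}\label{two}
(E_k-E_{k-1})f=\sum_{P,Q}a_{PQ}(\theta_Q-\theta_P)\int_G\psi_Qf+\sum_P\theta_P\int_G\lambda_Pf,
\end{equation}
where we put
\begin{align*}
\lambda_P&=\sum_Qa_{PQ}\psi_Q-\psi_P=\beta_P-\sum_Qa_{PQ}\beta_Q,\\
\lambda'_P&=\sum_Qa_{PQ}\psi'_Q-\psi'_P=\sum_Qa_{PQ}\alpha_Q-\alpha_P .
\end{align*}
In all cases $x_\nu$ will be the centre of $P$. For a term of the first sum in \eqref{two}, take
\[
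g_\nu=\ell\,\cC(\theta_Q-\theta_P),\qquad(\sigma_\nu,\sigma_\nu')=\ell^{-1}a_{PQ}(\psi_Q,\psi'_Q),
\]
and use \eqref{M} and \eqref{psi}.

For a term of the second sum, choose $R$ among $P$ and its children so that $\varepsilon=\varepsilon_R$ is largest. If $\varepsilon=0$, then $\lambda_P=0$ and the term is absent. Otherwise let $\ell_R\in\{\ell,2\ell\}$ be the scale of $R$ and take
\[
g_\nu=(\ell/\ell_R)\,g_R+\varepsilon\ell\,\cC(\theta_P-\theta_R),\qquad(\sigma_\nu,\sigma'_\nu)=(\varepsilon\ell)^{-1}(\lambda_P,\lambda'_P).
\]
Then $g_\nu$ is a molecule with $\dbar g_\nu=\varepsilon\ell\theta_P$. The factor $\varepsilon^{-1}$ is cancelled by Lemma \ref{local}(ii), so \eqref{sig} holds. This proves the claim.

\emph{Step 2.} We cut off the tails of the molecules. Fix $\chi\in C_c^\infty(D(0,3))$ equal to $1$ on $D(0,2)$, and let $\chi_\nu=\chi(\cdot-x_\nu)$. By \eqref{mol}, $\|g_\nu\dbar\chi_\nu\|_p\le C\ell^2$. Solve $\dbar v_\nu=-g_\nu\dbar\chi_\nu$ by Lemma \ref{decay}, and put $\tilde g_\nu=\chi_\nu g_\nu+v_\nu$. Since $\chi_\nu=1$ on $D_\nu$, we have $\dbar\tilde g_\nu=\dbar g_\nu$.

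For $k=0$, let $\nu$ run over the nodes $Q$ of level $0$, with $x_\nu$ the centre of $Q$. Put $(\sigma_\nu,\sigma'_\nu)=(\psi_Q,\psi'_Q)$, and let $\tilde g_\nu=v_\nu$ be the solution of $\dbar v_\nu=\theta_Q$ from Lemma \ref{decay}.

For every $k\ge0$ and all numbers $c_\nu\ge0$, we claim that
\begin{equation}\label{syn}
\Big\|\sum_\nu c_\nu|\tilde g_\nu|\Big\|_p\le C(k+1)\,\ell^{2/p}\|(c_\nu)\|_{l^p}.
\end{equation}
For the terms $\chi_\nu g_\nu$, cover $\CC$ by the discs $D(y,\ell)$, $y\in\ell(\mathbb Z+i\mathbb Z)$. The matrix $\av{\chi_\nu g_\nu}{D(y,\ell)}$ obeys \eqref{mol} and vanishes for $|y-x_\nu|>4$. So its row and column sums are at most $C(k+1)$. For the terms $v_\nu$, use the discs $D(y,1)$, $y\in\mathbb Z+i\mathbb Z$. The matrix $\av{v_\nu}{D(y,1)}\le C\ell^22^{-|y-x_\nu|}$ has sums at most $C$ over $\nu$ and at most $C\ell^2$ over $y$. In both cases Schur's test gives \eqref{syn}.

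Now define
\[
T_kf=\sum_\nu\tilde g_\nu\int_G\sigma_\nu f,\qquad B_kf=\sum_\nu\tilde g_\nu\int_G\sigma'_\nu f .
\]
For $c_\nu=\av f{D_\nu}$, bounded overlap gives $\ell^{2/p}\|(c_\nu)\|_{l^p}\le C\|f\|_p$. Thus \eqref{sig} and \eqref{syn} prove \eqref{bds}. The series converge absolutely in $L^1_{\rm loc}(G)$, so \eqref{dec} and \eqref{sig} prove \eqref{ids}.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The homotopy formula}

Suppose $\kappa<\infty$. The constants $\kappa_{p,q}$ scale like a length, so we may assume $\kappa=1/2$. Choose a set $S$ of $n-q+1$ indices $j$ with $\kappa_p(\Omega_j)\le1/2$. For $j\in S$, let $T^j_k,B^j_k,E^j_k$ be the operators of Proposition \ref{scales} for $\Omega_j$, acting in the variable $z_j$ on each coefficient of a form. By Fubini's theorem they satisfy the bounds \eqref{bds} on $L^p(\Omega)$.

Write $f=a+d\zbar_j\wedge b$, where $a$ and $b$ do not contain $d\zbar_j$. Define
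\[
K^j_kf=T_k^jb,\qquad R^j_kf=\Big(I-\sum_{l=0}^kB^j_l\Big)a+d\zbar_j\wedge(I-E_k^j)b,\qquad R^j_{-1}=I .
\]
On $L^p$ we have $\|K_k^j\|\le C(k+1)2^{-k}$ and $\|R_k^j\|\le C(k+1)^2$ for $k\ge0$.

\begin{lemma}\label{chain}
If $f,\dbar f\in L^p$, then
\[
\dbar K^j_kf+K_k^j\dbar f=(R^j_{k-1}-R^j_k)f,\qquad\dbar R^j_kf=R^j_k\dbar f .
\]
In particular, $K^j_k$ and $R^j_k$ preserve the class of such forms.
\end{lemma}

\begin{proof}
Let $\dbar_j=\partial/\partial\zbar_j$, and let $\dbar'$ be the $\dbar$ operator in the other variables. Then $\dbar f=\dbar'a+d\zbar_j\wedge e$, where $e=\dbar_ja-\dbar'b\in L^p$.

Pair with a test form $\eta$ in the other variables, obtaining functions of $z_j$. The pairing $(\dbar'b,\eta)$ is the pairing of $b$ with another test form, so it lies in $L^p(\Omega_j)$. Hence $(a,\eta)\in\cD(\Omega_j)$, with derivative $(e,\eta)+(\dbar'b,\eta)$. The second identity of \eqref{ids} and Fubini's theorem give
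\[
B_k^ja=T^j_ke+\dbar'T_k^jb .
\]
The first identity gives $\dbar T_k^jb=\dbar'T_k^jb+d\zbar_j\wedge(E^j_k-E^j_{k-1})b$. Together these prove the first formula.

Apply $\dbar$ to that formula, and also use it with $\dbar f$ in place of $f$. Both $\dbar(R^j_{k-1}-R^j_k)f$ and $(R^j_{k-1}-R^j_k)\dbar f$ equal $\dbar K^j_k\dbar f$. The second formula follows by induction on $k$.
\end{proof}

With all indices in $S$ and factors in increasing order, put
\[
\mathbf R_k=\prod_jR_k^j,\qquad H_k=\sum_j\Big(\prod_{i<j}R_k^i\Big)K_k^j\Big(\prod_{i>j}R^i_{k-1}\Big).
\]
Then $\|H_k\|\le C_n(k+1)^{2n}2^{-k}$. So $H=\sum_{k\ge0}H_k$ converges in operator norm, and $\|H\|\le C_n$. By Lemma \ref{chain} and telescoping in $j$, $\dbar H_kf+H_k\dbar f=(\mathbf R_{k-1}-\mathbf R_k)f$. Therefore
\begin{equation}\label{part}
f-\mathbf R_Nf=\dbar\sum_{k\le N}H_kf+\sum_{k\le N}H_k\dbar f .
\end{equation}

Let $|J|\ge q$. Then $J$ contains some $j\in S$, and the operator that $\mathbf R_N$ applies to $f_J$ has the factor $I-E^j_N$. If $\eta=\eta_1(z_1)\cdots\eta_n(z_n)$ with $\eta_i\in C_c^\infty(\Omega_i)$, transposition and \eqref{conv} give
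\[
\int_\Omega(\mathbf R_Nf)_J\,\eta=O(N^{2n}2^{-N}).
\]
Letting $N\to\infty$ in \eqref{part}, we see that the two sides of \eqref{hom} agree on all such $\eta$. These span a dense subspace of $C_c^\infty(\Omega)$. This proves \eqref{hom} and the upper bound in \eqref{sharp}.

\subsection{The lower bound}

Let $0<\rho<\kappa\le\infty$, and number the factors so that $\kappa_p(\Omega_j)>\rho$ for $j\le q$. For these $j$, use Lemma \ref{dual} to choose $\psi_j,f_j\in C_c^\infty(\Omega_j)$ with
\[
\|\psi_j\|_{p'}=1,\qquad\|\dbar\psi_j\|_{p'}\le1/\rho,\qquad\|f_j\|_p\le2,\qquad\int f_j\psi_j=1 .
\]
Fix $\chi\in C_c^\infty(D(0,2))$ equal to $1$ on $D(0,1)$, and put $\chi_R=\chi(\cdot/R)$. Let $u_1=\chi_R\,\cC f_1$. For large $R$ we have $\dbar u_1=f_1$ on the support of $\psi_1$, and
\[
\|\dbar u_1\|_p\le2+C\|f_1\|_1R^{2/p-2}\le C .
\]
Fix such an $R$.

For $j>q$, the area $m(r)=|\Omega_j\cap D(0,r)|$ is at most $\pi r^2$. So $0<m(2r)\le8m(r)$ for arbitrarily large $r$, and for these $r$ we have $\|\dbar\chi_r\|_{L^p(\Omega_j)}\le Cr^{-1}\|\chi_r\|_{L^p(\Omega_j)}$. Taking products, we find a smooth $g(z_{q+1},\dots,z_n)$ with $\|g\|_p=1$ and $\|u_1\|_p\|\dbar g\|_p\le1$. (If $q=n$, take $g=1$.) The closed form
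\[
f=\dbar\big(u_1(z_1)f_2(z_2)\cdots f_q(z_q)\,g\;d\zbar_2\wedge\dots\wedge d\zbar_q\big)
\]
then has $\|f\|_p\le C_n$.

Suppose $\dbar v=f$, and let $J=\{1,\dots,q\}$. Integrating the $J$-th coefficient against $\psi_1\cdots\psi_q$ gives
\[
g=\sum_{j\le q}\pm\int_{\Omega_1\times\dots\times\Omega_q}v_{J\setminus j}\,\dbar_j(\psi_1\cdots\psi_q).
\]
Hence $1\le\|v\|_p/\rho$, and $\kappa_{p,q}(\Omega)\ge\rho/C_n$. This completes the proof of Theorem \ref{A}.\qed

\section{Harmonic measure and the heat kernel}

In Sections 4 and 5 the factors are as in Theorem \ref{B}, dilated so that their diameters are at most $1$. Constants $C,c>0$ may depend on them. We write $G$ for one factor, and attach an index $j$ to its objects when $G=\Omega_j$.

\subsection{Equivalent forms of the condition}

For $z\in G$ and $0<r\le1$, put $h(z,\rho)=\omega^z\{\zeta:|\zeta-z|>\rho\}$ and
\[
V(z,r)=\frac1{d(z)}\int_{\partial G}(|\zeta-z|-r)_+\,d\omega^z(\zeta)=\frac1{d(z)}\int_r^\infty h(z,\rho)\,d\rho .
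\]
Set $V=0$ for $r>1$, and $W(z,r)=V(z,r)+\log(2/r)$ for $r\le1$. Both functions decrease in $r$.

\begin{lemma}\label{equiv}
Condition \eqref{cond} is equivalent to each of
\[
\sup_{z\in\Omega}\int_0^1\prod_jV_j(z_j,r)\,dr<\infty,\qquad\sup_{z\in\Omega}\int_0^1\prod_jW_j(z_j,r)\,dr<\infty .
\]
\end{lemma}

\begin{proof}
If $x_j>0$ and $m=\min x_j$, then $x_j(1-r/m)\le x_j-r\le x_j$ for $0\le r\le m$. So $\int_0^\infty\prod(x_j-r)_+dr$ lies between $m\prod x_j/(n+1)$ and $m\prod x_j$. This gives the first equivalence.

Take a disc $D\subset G$ with a point $\zeta_0\in\partial D\cap\partial G$. Let $z_\delta$ lie on the radius ending at $\zeta_0$, at distance $\delta=d(z_\delta)$ from $\zeta_0$. The function $(|\cdot-z_\delta|-r)_+$ is subharmonic, so its integral against $\omega^{z_\delta}$ is at least its Poisson integral in $D$ at $z_\delta$. Thus, for $r$ less than some $r_0>0$,
\[
\liminf_{\delta\to0}V(z_\delta,r)\ge\frac1{2\pi}\int_{\partial D}\frac{(|\zeta-\zeta_0|-r)_+}{|\zeta-\zeta_0|^2}\,|d\zeta|\ge c\log\frac2r .
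\]
By Fatou's lemma, if $\int_0^{r_0}\prod V_j\,dr$ is bounded on $\Omega$, it stays bounded when any of the $V_j$ are replaced by $\log(2/r)$. So $\int_0^{r_0}\prod W_j\,dr$ is bounded, and by monotonicity so is $\int_0^1\prod W_j\,dr$. The converse is trivial.
\end{proof}

\subsection{Gradient estimates}

Let $L=-\partial\dbar$ with the Dirichlet condition on $G$, and let $U_t=e^{-tL}$. Its kernel is symmetric and satisfies $0\le p_t(z,w)\le(\pi t)^{-1}e^{-|z-w|^2/t}$. Also $U_t1\le\min(1,Ce^{-ct})$. Define
\[
a(z,t)=\int_G|\partial_zp_t(z,w)|\,dA(w),\qquad A(z,t)=1+\int_{\min(t,1)}^\infty a(z,s/2)\,\frac{ds}{\sqrt s}.
\]
Put $b(t)=t^{-1/2}e^{-c_0t}$, with $c_0>0$ small enough for all the factors.

Part (i) below follows the weighted $L^2$ method of \cite{Gr,CD}. The proof of (iii) uses a good-$\lambda$ argument in the manner of Burkholder \cite{Bu}.

\begin{lemma}\label{heat}
{\rm(i)} $\int_G|\partial_zp_t(z,w)|\,dA(z)\le Cb(t)$.

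{\rm(ii)} $a(z,t)$ decreases in $t$, and $a(z,t)\le Cb(t)A(z,t)$.

{\rm(iii)} $A(z,r^2)\le C\sum_{k\ge0}4^{-k}W(z,2^{-k}r)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
(i) Let $v=p_t(\cdot,w)\in H_0^1(G)$ and $m(z)=(1+|z-w|^2/t)^2$. The spectral theorem and the Gaussian bound give $\|Lv\|_2\le Ct^{-1}\|p_{t/2}(\cdot,w)\|_2\le Ct^{-3/2}$ and $\|mv\|_2\le Ct^{-1/2}$. Since $|\nabla m|\le Ct^{-1/2}m$,
\[
\int m|\nabla v|^2=4\int mv\,Lv-\int v\,\nabla v\cdot\nabla m\le Ct^{-2}+\frac12\int m|\nabla v|^2 .
\]
As $\int1/m\le\pi t$, Cauchy--Schwarz gives $\|\nabla v\|_1\le Ct^{-1/2}$. The semigroup property supplies the exponential factor.

(ii) The semigroup property gives $a(z,t+s)\le a(z,t)\sup U_s1$. So $a$ decreases, and $a(z,t)\le Ce^{-ct}a(z,1)$ for $t\ge1$. For $t\le1$, integration over $t<s<2t$ gives $A(z,t)\ge c\sqrt t\,a(z,t)$.

(iii) Fix $z$ and write $d=d(z)$. If $|f|\le1$, then $U_tf$ solves the heat equation and $|U_tf|\le U_t1\le1$. For $t\le d^2$, the interior gradient estimate gives $a(z,t)\le Ct^{-1/2}$. For $t\ge d^2$, apply that estimate on $D(z,d/2)\times[t-d^2/4,t]$. By the parabolic Harnack inequality, $U_s1(y)\le CU_{t+d^2}1(z)\le CU_t1(z)$ on this cylinder. So $a(z,t)\le Cd^{-1}U_t1(z)$, and
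\begin{equation}\label{e1}
A(z,r^2)\le C\log\frac2r+\frac Cd\int_{r/2}^\infty U_{\rho^2}1(z)\,d\rho .
\end{equation}

Let $\xi_t$ be Brownian motion from $z$ with generator $\partial\dbar$. Let $\tau$ and $\tau_\rho$ be its exit times from $G$ and from $D(z,\rho)$. Then $U_t1(z)=\mathbb P(\tau>t)$, and $\xi_\tau$ has law $\omega^z$. Put
\[
\gamma(\rho)=\gamma(z,\rho)=\mathbb P(\tau_\rho\le\tau).
\]
If $\tau>\rho^2$, then either $\tau_\rho\le\tau$, or for some $k\ge1$
\[
\min(\tau,\tau_{2^{1-k}\rho})-\min(\tau,\tau_{2^{-k}\rho})>2^{-k}\rho^2 .
\]
In the latter case $\tau_{2^{-k}\rho}\le\tau$, and the path afterwards stays in a disc of radius $2^{1-k}\rho$ for time $2^{-k}\rho^2$. The strong Markov property gives
\begin{equation}\label{e2}
U_{\rho^2}1(z)\le C\sum_{k\ge0}e^{-c2^k}\gamma(2^{-k}\rho).
\end{equation}

From distance $\rho$, the path reaches distance $16\rho$ before distance $\rho/2$ with probability $\log2/\log32=1/5$. If this happens after $\tau_\rho\le\tau$, then $\tau_{16\rho}\le\tau$ or $|\xi_\tau-z|>\rho/2$. Hence
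\[
\gamma(\rho)\le5\gamma(16\rho)+5h(z,\rho/2).
\]
Integrate over $(r,\infty)$. The first term on the right contributes at most $\frac5{16}\int_r^\infty\gamma$, which is finite and can be absorbed. Thus
\begin{equation}\label{e3}
\int_r^\infty\gamma(\rho)\,d\rho\le15\,d\,V(z,r/2).
\end{equation}
By \eqref{e1}--\eqref{e3}, $A(z,r^2)\le C\log(2/r)+C\sum_k2^ke^{-c2^k}V(z,2^{-k-2}r)$, which implies (iii).
\end{proof}

Multiply the estimates (iii) for the $n$ factors. With $k^*=\max k_j$, monotonicity gives
\[
\int_0^1\prod_jW_j(z_j,2^{-k_j}r)\,dr\le2^{k^*}\int_0^1\prod_jW_j(z_j,r)\,dr,
\]
and $\sum4^{-k_1-\dots-k_n}2^{k^*}<\infty$. Since $A(z,t)=A(z,1)$ for $t\ge1$, Lemma \ref{equiv} shows that \eqref{cond} implies
\begin{equation}\label{key}
\sup_{z\in\Omega}N(z)<\infty,\qquad\text{where}\quad N(z)=\int_0^\infty b(t)\prod_{j=1}^nA_j(z_j,t)\,dt .
\end{equation}

\section{Proof of Theorem \ref{B}}

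It is clear that (c) implies (a).

\subsection{Proof that (a) implies (b)}

Let $P_j$ be the Bergman projection of $\Omega_j$, so that $P=P_1\otimes\dots\otimes P_n$ is that of $\Omega$. The canonical solution for the datum $\dbar u$ is $u-Pu$. So (a) gives
\begin{equation}\label{Pb}
\|Pu\|_\infty\le\|u\|_\infty+C\|\dbar u\|_\infty .
\end{equation}
For real $\chi\in C^\infty(\CC)$, let $\widehat\chi(y)=\int\chi\,d\omega_j^y$ be the solution of the Dirichlet problem in $\Omega_j$. Then $\chi-\widehat\chi\in H^1_0(\Omega_j)$, so $\partial(\chi-\widehat\chi)$ is orthogonal to the Bergman space. Since $\partial\widehat\chi$ is holomorphic, $P_j\partial\chi=\partial\widehat\chi$.

By \eqref{Pb}, $\nabla\widehat\chi$ is bounded. The extension of $\widehat\chi-\chi$ by zero therefore has a Lipschitz representative on $\CC$. This vanishes quasi-everywhere outside $\Omega_j$, and so, by our normalization, everywhere on $\partial\Omega_j$.

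Fix $z\in\Omega$. Choose a smooth $\Theta$ with $\Theta=0$ on $[0,1]$, $0\le\Theta'\le1$, and $\Theta'=1$ on $[2,\infty)$. Put $\chi_{j,r}(w)=r\Theta(|w-z_j|/r)$. This function vanishes for $|w-z_j|\le r$, and
\[
\chi_{j,r}(w)\ge(|w-z_j|-2r)_+,\qquad|\nabla\chi_{j,r}|\le1,\qquad|\Delta\chi_{j,r}(w)|\le C|w-z_j|^{-1}.
\]
For a nonempty set $S$ of indices and a measurable $\sigma$ with $|\sigma|\le1$, let
\[
u(w)=\int_0^1\sigma(r)\prod_{j\in S}\partial\chi_{j,r}(w_j)\,dr .
\]
Then $|u|\le1$. Also $|\dbar_ju|\le C$, because only $r<|w_j-z_j|$ contributes. Evaluate $Pu$ at $y\in\Omega$, and choose $\sigma$ to make the integrand nonnegative. By \eqref{Pb}, after summing over $S$,
\begin{equation}\label{nec}
\int_0^1\prod_{j=1}^n\big(1+|\nabla\widehat\chi_{j,r}(y_j)|\big)\,dr\le C,
\end{equation}
with $C$ independent of $y$ and $z$.

Let $I_j$ be the segment from $z_j$ to a nearest point of $\partial\Omega_j$. Since $\chi_{j,r}(z_j)=0$,
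\[
V_j(z_j,2r)\le\frac{(\widehat\chi_{j,r}-\chi_{j,r})(z_j)}{d_j(z_j)}\le\frac1{d_j(z_j)}\int_{I_j}\big(1+|\nabla\widehat\chi_{j,r}(y_j)|\big)\,|dy_j| .
\]
Averaging \eqref{nec} over $I_1\times\dots\times I_n$ gives $\int_0^1\prod V_j(z_j,2r)\,dr\le C$. By Lemma \ref{equiv}, (b) holds.

\subsection{Proof that (b) implies (c)}

\emph{One variable.} On $L^2(G)$, the adjoint of the maximal operator $\dbar$ is $-\partial$ with domain $H_0^1(G)$. So the complex Laplacian is $L=\dbar\,\dbar^*$ on $(0,1)$-forms and $L_0=\dbar^*\dbar$ on functions. Let $X_t=\partial U_t$. Let $Y_t$ be the operator with kernel $-\dbar_wp_t(z,w)$, which extends $U_t\dbar$. Since $\dbar e^{-tL_0}=U_t\dbar$ on the domain of $\dbar$,
\[
Z_t:=X_{t/2}Y_{t/2}=\frac d{dt}e^{-tL_0}.
\]
For $0<t\le s$ put
\[
\Gamma_{t,s}=I+\int_t^sZ_\sigma\,d\sigma=I+e^{-sL_0}-e^{-tL_0}.
\]
Then $\Gamma_{s,s}=I$, and $\Gamma_{t,s}\to e^{-sL_0}$ strongly as $t\to0$.

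For a kernel $k(z,w)$, call $\int|k(z,w)|\,dA(w)$ its \emph{row sum} and $\int|k(z,w)|\,dA(z)$ its \emph{column sum}. Both are $1$ for the identity. By Lemma \ref{heat}(i) and the symmetry of $p_t$, these sums are bounded by constant multiples of the following entries.
\[
\begin{array}{c|ccccc}
&U_t&X_t&Y_t&Z_t&\Gamma_{t,s}\\\hline
\text{row}&1&a(z,t)&b(t)&t^{-1/2}a(z,t/2)&A(z,t)\\
\text{column}&1&b(t)&a(w,t)&t^{-1/2}a(w,t/2)&A(w,t)
\end{array}
\]

\emph{A formula for the canonical solution.} The $L^2$ complex of $\Omega$ is the Hilbert tensor product of the complexes of the factors. Indeed, test forms are a core for $\dbar^*$, and sums of products of one-variable test forms are dense among them. So $\Box$ is the sum of the Laplacians of the factors (see \cite{BL,CS}). Thus $e^{-s\Box}$ acts on $f_J$ by $U_s$ in the variables in $J$ and by $e^{-sL_0}$ in the others.

For $q\ge1$ we have $\Box\ge c$, and the canonical solution is $\dbar^*\Box^{-1}f=\int_0^\infty\dbar^*e^{-s\Box}f\,ds$. With superscripts indicating variables, each of its coefficients is a signed sum of terms
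\begin{equation}\label{Phi}
\int_0^\infty M_s^j\prod_{i\notin J}e^{-sL_0^i}f_J\,ds,\qquad M^j_s=X_s^j\prod_{m\in J\setminus j}U_s^m,\quad j\in J .
\end{equation}
Differentiating $\prod_{i\notin J}\Gamma^i_{t,s}$ in $t$ gives
\begin{equation}\label{tel}
\prod_{i\notin J}e^{-sL_0^i}=I+\int_0^s\sum_{i\notin J}Z_t^i\prod_{l\notin J\cup i}\Gamma^l_{t,s}\,dt,
\end{equation}
where the integral is a strong limit at $t=0$.

Now let $i\notin J$ and $J_m=(J\cup i)\setminus m$. Since $\dbar f=0$,
\[
\dbar_if_J=\sum_{m\in J}\pm\dbar_mf_{J_m}.
\]
We may test this identity against $p_{t/2}(z_i,\cdot)\prod_{m\in J}p_{s/2}(z_m,\cdot)$, because each factor is an $H^1$ limit of test functions. Applying $X^i_{t/2}M^j_{s/2}$ to the result, we obtain
\[
Z_t^iM_s^jf_J=\sum_{m\in J}\pm X_t^iM_s^{j,m}f_{J_m}.
\]
Here $M_s^{j,m}$ is $M^j_s$ with $U_s^m$ replaced by $Y_s^m$ if $m\ne j$, and with $X_s^j$ replaced by $Z_s^j$ if $m=j$. Inserting \eqref{tel}, we find that \eqref{Phi} equals
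\begin{equation}\label{final}
\int_0^\infty M^j_sf_J\,ds+\sum_{i\notin J}\sum_{m\in J}\pm\iint_{0<t<s}X_t^i\,M_s^{j,m}\prod_{l\notin J\cup i}\Gamma_{t,s}^l\,f_{J_m}\,dt\,ds .
\end{equation}

\emph{Estimates.} The first operator in \eqref{final} has row sum at most $\int_0^\infty a_j(z_j,s)\,ds\le CN(z)$ and column sum at most $C\int_0^\infty b(s)\,ds$.

By the table, $M^{j,m}_s$ has row sum at most $Cs^{-1/2}a_j(z_j,s/2)$ and column sum at most $Cs^{-1/2}a_m(w_m,s/2)$. Their integrals over $s>t$ are at most $CA_j(z_j,t)$ and $CA_m(w_m,t)$. So each double integral in \eqref{final} has row sum at most
\[
C\int_0^\infty a_i(z_i,t)\,A_j(z_j,t)\prod_{l\notin J\cup i}A_l(z_l,t)\,dt\le CN(z),
\]
by Lemma \ref{heat}(ii). Its column sum is at most
\[
C\int_0^\infty b(t)\,A_m(w_m,t)\prod_{l\notin J\cup i}A_l(w_l,t)\,dt\le CN(w).
\]
By \eqref{key}, the operators in \eqref{final} are bounded on $L^\infty$ and on $L^1$. Interpolation bounds them on every $L^p$, uniformly in $p$. This completes the proof of Theorem \ref{B}.\qed

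\section{Remarks}

\subsection{Domains satisfying the condition}

Let $\gamma(z,\rho)\ge h(z,\rho)$ be the escape probability of Section 4. Suppose that
\begin{equation}\label{pow}
\gamma_j(z,\rho)\le Cd_j(z)\rho^{-1-\vartheta_j},\qquad\vartheta_j\ge0,\quad\vartheta_1+\dots+\vartheta_n<1 .
\end{equation}
Then $V_j(z,r)\le Cr^{-\vartheta_j}\log(2/r)$, so \eqref{cond} holds. It suffices to check \eqref{pow} for small $\rho$ and $d_j(z)\le\rho/8$.

(1) A uniform exterior disc condition gives $\vartheta=0$, with no other regularity. Take an exterior disc $D(x,\rho/4)$ touching $\partial G$ at a point nearest to $z$. The function $\log(4|y-x|/\rho)$ is positive and harmonic on $G$. It is at most $4d(z)/\rho$ at $z$ and at least $\log(5/2)$ on $|y-z|=\rho$. Hence $\gamma(z,\rho)\le Cd(z)/\rho$.

(2) A $C^{1,\alpha}$, or Dini-smooth, boundary also gives $\vartheta=0$. Enlarge $G$ to the Jordan domain on the sphere bounded by the boundary curve nearest to $z$. This can only increase $\gamma$. The conformal map of that domain onto a disc is bi-Lipschitz near the curve \cite[Chapter 3]{Po}, so (1) for the disc applies.

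(3) Let $\phi:D(0,1)\to G$ be conformal and H\"older continuous of order $\lambda$, with $\inf|\phi'|>0$. Then one can take $\vartheta=1/\lambda-1$. Indeed, for $z=\phi(\zeta)$, Koebe's theorem gives $1-|\zeta|\le Cd(z)$. A path from $z$ that leaves $D(z,\rho)$ pulls back to one that leaves $D(\zeta,c\rho^{1/\lambda})$, and (1) for the disc applies again.

\begin{proposition}
Let the $\Omega_j$ be Jordan domains with $C^1$ boundary, with conformal maps $\phi_j:D(0,1)\to\Omega_j$. The conditions of Theorem \ref{B} hold if and only if $\inf|\phi_j'|>0$ for every $j$.
\end{proposition}

\begin{proof}
Each $\phi_j$ is H\"older continuous of every order less than $1$ \cite[Chapter 3]{Po}, so (3) gives sufficiency. Conversely, the Bergman projection of a radial bump function centred at $\phi_j(0)$ is a nonzero multiple of $(\phi_j^{-1})'$. This is bounded by \eqref{Pb}.
\end{proof}

\subsection{Dependence on the number of factors}

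\begin{theorem}
For every $n\ge1$ there is a bounded simply connected Lipschitz domain $G\subset\CC$ such that the canonical solution for $(0,1)$-forms satisfies the sup-norm estimate on $G^n$ but not on $G^{n+1}$.
\end{theorem}

\begin{proof}
Fix $\frac n{n+1}<\lambda<\frac{n+1}{n+2}$. On the unit disc define $\phi$ by $\phi(0)=0$ and $\phi'=1+F$, where
\[
F(\zeta)=(1-\zeta)^{\lambda-1}(1-S(\zeta))^{\lambda/2},\qquad S(\zeta)=\exp\Big(-\frac{1+\zeta}{1-\zeta}\Big).
\]
Both $1-\zeta$ and $1-S$ have positive real part, so $|\arg F|\le(1-\lambda/2)\pi/2$. Hence $\operatorname{Re}\phi'\ge1+c|F|$, and $|\phi(\zeta)-\phi(\zeta')|\ge|\zeta-\zeta'|$. Also $|\phi'|\le C|1-\zeta|^{\lambda-1}$. So $\phi$ is injective and $\lambda$-H\"older on the closed disc, and absolutely continuous on the circle.

Let $G=\phi(D(0,1))$. The tangent to $\partial G$ at $\phi(e^{it})$ makes an angle at most $(1-\lambda/2)\pi/2$ with $ie^{it}$, so $G$ is a Lipschitz domain. By (3), \eqref{pow} holds on $G^n$, because $n(1/\lambda-1)<1$.

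There are points $x\ne1$ on the unit circle with $S(x)=1$ and $\rho=|x-1|$ arbitrarily small. Since $\phi'\to1$ at $x$, the point $z=\phi((1-\delta)x)$ has $d(z)\le2\delta$ for small $\delta$. On the chord $\zeta=1+s(x-1)$ we have $|S(\zeta)|=e^{-(1-s)/s}\le1/e$ for $0<s\le1/2$. Therefore
\[
|\phi(x)-\phi(1)|\ge c\rho\int_0^{1/2}(s\rho)^{\lambda-1}ds\ge c\rho^\lambda .
\]
Let $I$ be the arc of length $c_1\rho$ centred at $1$, with $c_1$ a small constant. By H\"older continuity, $\operatorname{dist}(z,\phi(I))\ge c\rho^\lambda$ for small $\delta$. The Poisson kernel gives $\omega^z(\phi(I))\ge c\delta/\rho$.

At $(z,\dots,z)\in G^{n+1}$, the left side of \eqref{cond} divided by $d(z)^{n+1}$ is thus at least $c\rho^{\lambda(n+2)-(n+1)}$. This is unbounded as $\rho\to0$.
\end{proof}

\subsection{One operator for all $p$}

Suppose each factor is bounded and has finitely many boundary components, none of them a point. Then the operator $H$ in \eqref{hom} can be taken independent of $p$, with a bound depending on the factors.

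To see this, dilate so that the diameters are at most $1$, and take $v=\cC F$ in place of Lemma \ref{decay}. If $D_Q$ misses $\partial G$, all the objects in Lemma \ref{local} are zero. Otherwise $\overline{D(x,3\ell)}\setminus G$ contains a continuum of diameter at least $c\ell$. The conformal map of its exterior gives a function $h$, holomorphic off the continuum, with $|h|\le C/\ell$ and $zh(z)\to1/\pi$ at infinity. Then Lemma \ref{local} holds for all $p$ at once with
\[
\varepsilon_Q=1,\qquad\alpha_Q=\dbar\varphi_Q,\qquad\beta_Q=\varphi_Q,\qquad g_Q=\ell(\cC\theta_Q-h).
\]
No other choice in Sections 2 and 3.1 depends on $p$.

\end{document}
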